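\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\BE}{{\mathbb{E}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BS}{{\mathbb{S}}}
\newcommand{\CA}{{\mathcal{A}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\cc}{{\mathfrak c}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cdist}{Cdist}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the connectedness of Poisson cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Broman and Tykesson proved that in the Poisson cylinder model in $\BR^d$, $d\ge 3$,
any two cylinders are joined by at most $d-2$ others, and that $d-3$ do not always
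suffice. We give a short proof of both statements, which is the same in all dimensions.
Once the directions of the connecting cylinders are fixed, their positions can be
integrated out by a linear change of variables. The value $d-2$ then comes from the
fact that $1/|z|$ is locally integrable in $\BR^q$ exactly when $q\ge2$.
\end{abstract}

\section{Introduction}\label{s.intro}

The subject of this paper is the number of steps needed to travel between two cylinders
in the Poisson cylinder model in $\BR^d$, $d\ge3$. We begin with an informal account and
leave the exact definitions to Section~\ref{s.notation}.

Take a Poisson process $\omega$ of lines in $\BR^d$ with intensity $u>0$, whose law is
invariant under rigid motions. Thicken each line $L$ to a closed cylinder $\cc(L)$ of
radius $1$, and let $\CC$ be the union of these cylinders. The first percolation results
for this model concerned the complement of $\CC$. Tykesson and Windisch \cite{TW} showed
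that it has a non-trivial phase transition when $d\ge4$, and the case $d=3$ was completed
by Hil\'ario, Sidoravicius and Teixeira \cite{HST}.

It was asked in \cite{TW} whether $\CC$ itself is connected. For $L,L'\in\omega$, write
$\Cdist(\cc(L),\cc(L'))$ for the least number of cylinders of the process that must be
added to $\cc(L)\cup\cc(L')$ to obtain a connected set, and put
\[
\diam(\CC)=\sup_{L,L'\in\omega}\Cdist(\cc(L),\cc(L')).
\]
Broman and Tykesson \cite{BT} answered the question with the following theorem, of which
we give a new proof.

\begin{thm}\label{t.main}
Let $d\ge3$ and $u>0$. Then $\BP[\diam(\CC)=d-2]=1$.
\end{thm}

\noindent{\bf Remarks:}
The theorem is particular to Euclidean space. In hyperbolic space, connectedness depends
on the intensity and the diameter is infinite \cite{BThyp}.

One can also measure a connection by its length instead of by the number of cylinders
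it uses. A shape theorem for that distance was proved in \cite{HLP}.

The counterpart of Theorem~\ref{t.main} for random interlacements, with
$\lceil d/2\rceil-2$ in place of $d-2$, is due to R\'ath and Sapozhnikov \cite{RS} and to
Procaccia and Tykesson \cite{PT}.

\bigskip

The only earlier proof of Theorem~\ref{t.main} that we know of is the original one, which
we describe as it appears in the arXiv version of \cite{BT}. For $d=3$, two cylinders are
projected along a third direction, and the area of the rhombus in which their shadows
overlap is shown to have infinite integral. For $d\ge4$, the lower bound uses a lattice
convolution estimate, following \cite{RS}. The upper bound for $d\ge4$ is the long part.
Consecutive cylinders are made to meet in prescribed boxes, a second moment computation
gives a connection with positive probability on each of a sequence of scales, and a
geometric case analysis shows that the scales are independent.

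Our observation is that the rhombus formula extends to chains of cylinders in any
dimension (Lemma~\ref{l.fixed}). It follows that, between two lines whose angle is bounded
below, the chains of at most $d-3$ lines have bounded measure, while the chains of $d-2$
lines have infinite measure. The estimate for short chains gives the lower bound by
dominated convergence. It also gives the variance estimate for the upper bound, because
two chains of $d-2$ lines that share a line can differ only along shorter chains. Since
the mean is infinite, Chebyshev's inequality yields probability one directly. No boxes,
scales, convolution estimates or zero-one laws are needed.

Besides the three-dimensional computation, we owe to \cite{BT} the plan of using a first
moment for the lower bound and a second moment for the upper bound, as well as the final
passage from fixed lines to lines of the process. Describing one line relative to another
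by their common perpendicular is a standard device in work on the proximity of processes
of flats, where subspace determinants play a central role; see \cite{S,ST,HTW}. Our
expansion of the second moment is the usual one for Poisson $U$-statistics; compare
\cite{ReS}. The only result that we quote in the proofs is the Slivnyak--Mecke formula.

Section~\ref{s.notation} sets up the notation, and Section~\ref{s.prelim} contains the
estimates on the measure of chains. The lower bound in Theorem~\ref{t.main} is deduced in
Section~\ref{s.lower}, and the upper bound in Section~\ref{s.upper}.

\section{Notation and definitions}\label{s.notation}

Let $\sigma$ be the uniform probability measure on the unit sphere $\BS$ of $\BR^d$, and
let $\kappa_j$ be the volume of the unit ball of $\BR^j$. The invariant measure $\mu$ on
the space $A(d,1)$ of lines in $\BR^d$ is given by
\begin{equation}\label{e.mu}
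\int f\,d\mu=\int_{\BS}\int_{v^\perp}f(y+\BR v)\,dy\,\sigma(dv),
\end{equation}
where $dy$ is Lebesgue measure on $v^\perp$ (see \cite[Chapter 13]{SW}). We call
$v\in\BS$ the \emph{direction} of the line $y+\BR v$; its sign will never matter.
Accordingly, a \emph{cap} with center $p\in\BS$ is a symmetric set
$\{v\in\BS:|\langle v,p\rangle|\ge a\}$, where $0<a<1$.

We write $\Pi_V$ for the orthogonal projection onto a subspace $V$, and
$[v_1,\ldots,v_m]$ for the $m$-dimensional volume of the parallelepiped spanned by
$v_1,\ldots,v_m$. This volume is symmetric in its arguments and equals base times height:
\begin{equation}\label{e.base}
[v_1,\ldots,v_m]=[v_1,\ldots,v_j]\,[\Pi_Wv_{j+1},\ldots,\Pi_Wv_m],
\qquad W=\{v_1,\ldots,v_j\}^\perp.
\end{equation}
For $v,v'\in\BS$, the number $[v,v']$ is the sine of the angle between them. By
compactness, it is bounded away from $0$ when $v$ and $v'$ range over two disjoint caps.

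\subsection{The Poisson cylinder model}

Let $\omega$ be a Poisson point process on $A(d,1)$ with intensity measure $u\mu$. As
$\mu$ has no atoms, we may regard $\omega$ as a set of lines. We put
$\cc(L)=\{x\in\BR^d:\dist(x,L)\le1\}$ and $\CC=\bigcup_{L\in\omega}\cc(L)$.
Let $\omega^m_{\ne}$ be the set of $m$-tuples of distinct lines of $\omega$. The
Slivnyak--Mecke formula \cite[Corollary 3.2.3]{SW} states that for measurable $f\ge0$,
\begin{equation}\label{e.mecke}
\BE\sum_{(L_1,\ldots,L_m)\in\omega^m_{\ne}}f(L_1,\ldots,L_m,\omega)
=u^m\int\BE\big[f(L_1,\ldots,L_m,\omega\cup\{L_1,\ldots,L_m\})\big]\,d\mu^m.
\end{equation}

Two cylinders meet exactly when their axes are at distance at most $2$. We therefore call
$(L_1,\ldots,L_k)\in A(d,1)^k$ a \emph{$k$-chain from $L$ to $L'$} if
\[
\dist(L_{i-1},L_i)\le2\quad\text{for }i=1,\ldots,k+1,
\qquad\text{where }L_0=L\text{ and }L_{k+1}=L'.
\]
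For distinct $L,L'\in\omega$, the number $\Cdist(\cc(L),\cc(L'))$ is the least $k$ for
which $\omega$ contains such a chain, and for this $k$ the lines $L_0,\ldots,L_{k+1}$ are
distinct. Finally, we define
\[
m_k(L,L')=\mu^k(\{k\text{-chains from }L\text{ to }L'\}),
\]
with $m_0(L,L')={\bf 1}\{\dist(L,L')\le2\}$.

\section{Preliminary results on chains}\label{s.prelim}

Throughout this section, $L$ and $L'$ are non-parallel lines with directions $v$ and $v'$.

\subsection{Measure of the set of chains with given directions}

For $v_1,\ldots,v_k\in\BS$, let $I_{L,L'}(v_1,\ldots,v_k)$ be the Lebesgue measure of the
set of $(y_1,\ldots,y_k)\in v_1^\perp\times\cdots\times v_k^\perp$ for which the lines
$L_i=y_i+\BR v_i$ form a $k$-chain from $L$ to $L'$. By \eqref{e.mu},
\begin{equation}\label{e.mI}
m_k(L,L')=\int_{\BS^k}I_{L,L'}\,d\sigma^k.
\end{equation}

\begin{lem}\label{l.fixed}
Let $1\le k\le d-2$, and put $v_0=v$ and $v_{k+1}=v'$. If $v_0,\ldots,v_{k+1}$ are
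linearly independent, then
\[
I_{L,L'}(v_1,\ldots,v_k)\le
c_k\,\frac{[v_0,v_1][v_1,v_2]\cdots[v_k,v_{k+1}]}{[v_0,v_1,\ldots,v_{k+1}]},
\qquad c_k=2^k\kappa_k\,(2^{d-2}\kappa_{d-2})^k.
\]
Equality holds when $k=d-2$.
\end{lem}

\begin{proof}
For $1\le i\le k+1$, let $s_i=[v_{i-1},v_i]$ and $W_i=\{v_{i-1},v_i\}^\perp$. Then
$\dim W_i=d-2$, and for all $a,b\in\BR^d$,
\begin{equation}\label{e.dist}
\dist(a+\BR v_{i-1},\,b+\BR v_i)=|\Pi_{W_i}(b-a)|.
\end{equation}
Fix $x_0\in L$ and $x'\in L'$. We change variables for $i=1,\ldots,k$ in turn. Given the
point $x_{i-1}\in L_{i-1}$, the line $L_i$ contains exactly one point of the form
\[
x_i=x_{i-1}+t_iv_{i-1}+w_i,\qquad t_i\in\BR,\quad w_i\in W_i,
\]
and $y_i=\Pi_{v_i^\perp}x_i$. The projection $\Pi_{v_i^\perp}$ is the identity on $W_i$,
and it maps $v_{i-1}$ to a vector of length $s_i$ orthogonal to $W_i$. Hence
$dy_i=s_i\,dt_i\,dw_i$.

By \eqref{e.dist}, the first $k$ conditions in the definition of a chain say that
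$|w_i|\le2$ for $i=1,\ldots,k$. The last one says that $|\Pi_{W_{k+1}}(x_k-x')|\le2$. We
write it as $|T(t)-z(w)|\le2$, where
\[
T(t)=\sum_{i=1}^kt_i\,\Pi_{W_{k+1}}v_{i-1}
\qquad\text{and}\qquad
z(w)=\Pi_{W_{k+1}}\Big(x'-x_0-\sum_{i=1}^kw_i\Big).
\]
Thus
\begin{equation}\label{e.I}
I_{L,L'}(v_1,\ldots,v_k)=s_1\cdots s_k\int_{|w_1|,\ldots,|w_k|\le2}\;
\int_{\BR^k}{\bf 1}\{|T(t)-z(w)|\le2\}\,dt\,dw.
\end{equation}
By \eqref{e.base}, the linear map $T:\BR^k\to W_{k+1}$ multiplies $k$-dimensional volume
by $[v_0,\ldots,v_{k+1}]/s_{k+1}>0$. Its image meets the ball of radius $2$ around $z(w)$
in a set of $k$-dimensional volume at most $2^k\kappa_k$. When $k=d-2$ the image is all of
$W_{k+1}$, and this volume is exactly $2^k\kappa_k$. So the inner integral in \eqref{e.I}
is at most $2^k\kappa_k\,s_{k+1}/[v_0,\ldots,v_{k+1}]$, with equality when $k=d-2$.
Integrating over each $w_i$ contributes a factor $2^{d-2}\kappa_{d-2}$.
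\end{proof}

\subsection{Measure of the set of chains between two lines}

To integrate over the directions, we use the following elementary fact.

\begin{lem}\label{l.sphere}
Let $V$ be a linear subspace of $\BR^d$ of codimension $q$. If $q\ge2$, then
$\int_{\BS}\dist(\theta,V)^{-1}\sigma(d\theta)$ is finite and depends only on $d$ and $q$.
If $q=1$, then $\int_U\dist(\theta,V)^{-1}\sigma(d\theta)=\infty$ for every cap $U$ whose
center $p$ lies in $V$.
\end{lem}

\begin{proof}
In the first case put $U=\BS$; by rotation invariance, the integral depends only on $d$
and $q$. In both cases let $K=\{r\theta:\theta\in U,\ 0<r<1\}$, and write points of
$\BR^d$ as $(y,z)\in V\times V^\perp$. Polar coordinates give
\[
\int_K\frac{dy\,dz}{|z|}=\frac{d\,\kappa_d}{d-1}\int_U\frac{\sigma(d\theta)}{\dist(\theta,V)}.
\]
If $q\ge2$, the left side is finite, since $K$ is bounded and $1/|z|$ is locally
integrable in $\BR^q$. If $q=1$, it is infinite, since $K$ contains a neighborhood of the
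point $(p/2,0)$ and $1/|z|$ is not integrable near $0$ in $\BR$.
\end{proof}

The next proposition contains all the geometry that we need.

\begin{prop}\label{p.chains}
The following statements hold.
\begin{enumerate}
\item[(a)] If $0\le k\le d-3$, then $m_k(L,L')\le C/[v,v']$, where $C=C(d)<\infty$.
\item[(b)] If $0\le k\le d-3$ and $e\in\BR^d\setminus\lin(v,v')$, then
$m_k(L,L'+re)\to0$ as $r\to\infty$.
\item[(c)] Let $U_0,\ldots,U_{d-1}$ be pairwise disjoint caps with centers in
$\lin(v,v')$, such that $v\in U_0$ and $v'\in U_{d-1}$. Let $\Gamma$ be the set of
$(d-2)$-chains from $L$ to $L'$ in which each $L_i$ has its direction in $U_i$. Then
$\mu^{d-2}(\Gamma)=\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
For $k=0$, (a) is trivial, and (b) holds because $\dist(L,L'+re)\to\infty$. So let
$1\le k\le d-2$, and put $V_i=\lin(v,v',v_1,\ldots,v_{i-1})$ for $1\le i\le k+1$. For
almost every $(v_1,\ldots,v_k)$, the vectors $v,v',v_1,\ldots,v_k$ are linearly
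independent. In that case $\dim V_i=i+1$, and \eqref{e.base} gives
\begin{equation}\label{e.product}
[v,v_1,\ldots,v_k,v']=[v,v']\prod_{i=1}^k\dist(v_i,V_i).
\end{equation}

(a) By Lemma~\ref{l.fixed} and \eqref{e.product}, almost everywhere
\begin{equation}\label{e.dom}
I_{L,L'}(v_1,\ldots,v_k)\le\frac{c_k}{[v,v']}\prod_{i=1}^k\frac1{\dist(v_i,V_i)}.
\end{equation}
Since $k\le d-3$, each of $V_1,\ldots,V_k$ has codimension at least $2$. Integrate
\eqref{e.dom} over $v_k,v_{k-1},\ldots,v_1$ in this order, applying Lemma~\ref{l.sphere}
each time. The right side has integral at most $C/[v,v']$, and (a) follows from
\eqref{e.mI}.

(b) Since $k+3\le d$, the vectors $e,v,v',v_1,\ldots,v_k$ are linearly independent for
almost every $(v_1,\ldots,v_k)$. Fix such directions and project onto $V_{k+1}^\perp$.
Every line involved is mapped to a point, so a chain with these directions can exist only
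if the images of $L$ and $L'+re$ are within distance $2(k+1)$. As $e\notin V_{k+1}$, this
fails for large $r$, and then $I_{L,L'+re}(v_1,\ldots,v_k)=0$. The integrable bound
\eqref{e.dom} does not change when $L'$ is translated, so (b) follows from \eqref{e.mI} by
dominated convergence.

(c) Let $k=d-2$. Because the caps are disjoint, the numerator in Lemma~\ref{l.fixed} is
bounded away from $0$ on $U_1\times\cdots\times U_k$. Every factor on the right of
\eqref{e.product} is at most $1$. The equality case of the lemma therefore gives, for some
$c>0$,
\[
\mu^k(\Gamma)=\int_{U_1\times\cdots\times U_k}I_{L,L'}\,d\sigma^k
\ge c\int_{U_1}\cdots\int_{U_k}\frac{\sigma(dv_k)\cdots\sigma(dv_1)}{\dist(v_k,V_k)}.
\]
For almost every $(v_1,\ldots,v_{k-1})$, the space $V_k$ is a hyperplane, and it contains
the center of $U_k$. Hence the innermost integral is infinite by Lemma~\ref{l.sphere}.
\end{proof}

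\section{Proof of Theorem~\ref{t.main}, the lower bound}\label{s.lower}

\begin{thm}\label{t.lower}
If $d\ge3$, then almost surely $\diam(\CC)\ge d-2$.
\end{thm}

\begin{proof}
Fix disjoint caps $U,U'$, a vector $e\in\BS$ and a radius $\rho>0$. Let $\CA$ and $\CA'$
be the sets of lines that meet the ball $B(0,\rho)$ and have direction in $U$ and $U'$
respectively. By \eqref{e.mu}, $\mu(\CA)$ and $\mu(\CA')$ are positive constant multiples
of $\rho^{d-1}$.

Let $N_r$ count the tuples $(L,L_1,\ldots,L_k,L')$ of distinct lines of $\omega$ such that
$0\le k\le d-3$, $L\in\CA$, $L'\in\CA'+re$, and $(L_1,\ldots,L_k)$ is a chain from $L$ to
$L'$. By \eqref{e.mecke} and the translation invariance of $\mu$,
\[
\BE[N_r]=\sum_{k=0}^{d-3}u^{k+2}\int_{\CA}\int_{\CA'}m_k(L,L'+re)\,\mu(dL')\,\mu(dL).
\]
The integrands are uniformly bounded, by Proposition~\ref{p.chains}(a). Since $d\ge3$, for
almost every pair $(L,L')$ the vector $e$ lies outside the span of their directions. So
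the integrands tend to $0$ almost everywhere as $r\to\infty$, by
Proposition~\ref{p.chains}(b). Hence $\BE[N_r]\to0$.

The sets $\CA$ and $\CA'+re$ are disjoint. If $\omega$ has a line in each of them and
$\diam(\CC)\le d-3$, then $N_r\ge1$. Therefore
\[
\BP[\diam(\CC)\le d-3]\le\exp(-u\mu(\CA))+\exp(-u\mu(\CA'))+\BE[N_r].
\]
Let $r\to\infty$ and then $\rho\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{t.main}, the upper bound}\label{s.upper}

Together with Theorem~\ref{t.lower}, the next result proves Theorem~\ref{t.main}.

\begin{thm}\label{t.upper}
If $d\ge3$, then almost surely $\diam(\CC)\le d-2$.
\end{thm}

\begin{proof}
Put $n=d-2$, and fix non-parallel lines $L_0$ and $L_{n+1}$ with directions $v$ and $v'$.
We first show that
\begin{equation}\label{e.goal}
\BP[\omega\text{ contains no $n$-chain from $L_0$ to $L_{n+1}$}]=0.
\end{equation}
Choose $d$ pairwise non-parallel unit vectors in the plane $\lin(v,v')$, the first being
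$v$ and the last $v'$. Let $U_0,\ldots,U_{n+1}$ be pairwise disjoint caps centered at
these vectors, and let $\Gamma$ be the corresponding set of chains from $L_0$ to $L_{n+1}$
in Proposition~\ref{p.chains}(c). Let $\Gamma_\rho$ consist of the chains in $\Gamma$
whose $n$ lines all meet $B(0,\rho)$, and let $X_\rho$ be the number of chains in
$\Gamma_\rho$ formed by lines of $\omega$. The lines of such a chain are distinct, since
the caps are disjoint. So \eqref{e.mecke} gives
\[
\BE[X_\rho]=u^n\mu^n(\Gamma_\rho)<\infty,
\]
and by Proposition~\ref{p.chains}(c) this tends to infinity as $\rho\to\infty$.

Now $X_\rho^2$ counts ordered pairs of such chains, say ${\bf L}=(L_1,\ldots,L_n)$ and
${\bf M}=(M_1,\ldots,M_n)$. For $J\subseteq\{1,\ldots,n\}$, let $Y_J$ be the number of
pairs with $\{i:M_i\ne L_i\}=J$, so that $X_\rho^2=\sum_JY_J$. For a pair counted by
$Y_J$, the $n+|J|$ lines $L_1,\ldots,L_n$ and $(M_i)_{i\in J}$ are distinct, again because
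the caps are disjoint. By \eqref{e.mecke},
\begin{equation}\label{e.YJ}
\BE[Y_J]=u^{n+|J|}\int_{\Gamma_\rho}
\mu^{|J|}\big(\{(M_i)_{i\in J}:{\bf M}\in\Gamma_\rho\}\big)\,\mu^n(d{\bf L}),
\end{equation}
where $M_i=L_i$ for $i\notin J$, and the integrand is $1$ if $J$ is empty.

For $J=\{1,\ldots,n\}$, the right side of \eqref{e.YJ} equals $\BE[X_\rho]^2$. Any other
$J$ splits into maximal intervals $\{a+1,\ldots,b-1\}$, each with at most $n-1=d-3$
elements. If ${\bf M}\in\Gamma_\rho$, then for each of these intervals
$(M_{a+1},\ldots,M_{b-1})$ is a chain from $L_a$ to $L_b$. The integrand in \eqref{e.YJ}
is therefore at most the product of $m_{b-a-1}(L_a,L_b)$ over the intervals. The
directions of $L_a$ and $L_b$ lie in the disjoint caps $U_a$ and $U_b$, so by
Proposition~\ref{p.chains}(a) this product is bounded by a constant depending only on $d$
and the caps. Summing over $J$, we obtain
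\[
\Var(X_\rho)\le C'\,\BE[X_\rho],
\]
with $C'<\infty$ independent of $\rho$. By Chebyshev's inequality,
$\BP[X_\rho=0]\le C'/\BE[X_\rho]\to0$ as $\rho\to\infty$. This proves \eqref{e.goal}.

It remains to pass to the lines of the process. Parallel pairs of lines form a
$\mu^2$-null set, and adding lines to $\omega$ cannot destroy a chain. Hence, by
\eqref{e.mecke} and \eqref{e.goal}, the expected number of pairs
$(L,L')\in\omega^2_{\ne}$ with $\Cdist(\cc(L),\cc(L'))>n$ is at most
\[
u^2\iint\BP[\omega\text{ contains no $n$-chain from $L$ to $L'$}]\,\mu(dL)\,\mu(dL')=0.
\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} E.~I. Broman and J.~Tykesson.
Connectedness of Poisson cylinders in Euclidean space.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 102--126. arXiv:1304.6357.

\bibitem{BThyp} E.~I. Broman and J.~Tykesson.
Poisson cylinders in hyperbolic space.
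\emph{Electron. J. Probab.} 20 (2015), no.~41, 1--25.

\bibitem{HLP} M.~Hil\'ario, X.~Li and P.~Panov.
Shape theorem and surface fluctuation for Poisson cylinders. arXiv:1806.02469.

\bibitem{HST} M.~Hil\'ario, V.~Sidoravicius and A.~Teixeira.
Cylinders' percolation in three dimensions.
\emph{Probab. Theory Related Fields} 163 (2015), 613--642. arXiv:1202.1684.

\bibitem{HTW} D.~Hug, C.~Th\"ale and W.~Weil.
Intersection and proximity of processes of flats.
\emph{J. Math. Anal. Appl.} 426 (2015), 1--42. arXiv:1406.3999.

\bibitem{PT} E.~B. Procaccia and J.~Tykesson.
Geometry of the random interlacement.
\emph{Electron. Commun. Probab.} 16 (2011), 528--544.

\bibitem{RS} B.~R\'ath and A.~Sapozhnikov.
Connectivity properties of random interlacement and intersection of random walks.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 9 (2012), 67--83.

\bibitem{ReS} M.~Reitzner and M.~Schulte.
Central limit theorems for $U$-statistics of Poisson point processes.
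\emph{Ann. Probab.} 41 (2013), 3879--3909. arXiv:1104.1039.

\bibitem{S} R.~Schneider.
A duality for Poisson flats.
\emph{Adv. in Appl. Probab.} 31 (1999), 63--68.

\bibitem{SW} R.~Schneider and W.~Weil.
\emph{Stochastic and Integral Geometry}. Springer, Berlin, 2008.

\bibitem{ST} M.~Schulte and C.~Th\"ale.
Distances between Poisson $k$-flats.
\emph{Methodol. Comput. Appl. Probab.} 16 (2014), 311--329. arXiv:1206.4807.

\bibitem{TW} J.~Tykesson and D.~Windisch.
Percolation in the vacant set of Poisson cylinders.
\emph{Probab. Theory Related Fields} 154 (2012), 165--191. arXiv:1010.5338.

\end{thebibliography}

\end{document}
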